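\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\frakg}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Mloc}{\mathrm{M}^{\mathrm{loc}}}
\newcommand{\Mn}[1]{\mathrm{M}^{\mathrm{loc},(#1)}}
\newcommand{\rdt}{\mathrm{rdt}}
\newcommand{\onerdt}{1\text{-}\mathrm{rdt}}
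\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\coker}{coker}

\title[Smoothness of the EKOR morphism]{Smoothness of the EKOR morphism on the Siegel modular variety via first-order deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hoff proved that the Siegel modular variety with parahoric level structure is smooth over the stack of polarized chains of truncated displays. We give a short proof that needs neither a classification of $p$-divisible groups by displays nor the Newton stratification. Relative to the local model, the differential of the morphism is triangular in the Witt coordinates.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

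Let $p$ be a prime, let $g\geq 1$, let $N\geq 3$ be prime to $p$, and let $J\subseteq\ZZ$ be a non-empty set that is stable under $i\mapsto -i$ and $i\mapsto i+2g$. These data determine the \emph{Siegel modular variety} $\calA=\calA_{g,J,N}$ over $\Zp$, the moduli space of polarized chains of Abelian schemes of type $J$. Its special fiber carries the \emph{EKOR stratification} of He and Rapoport \cite{HR}.

For integers $m>n\geq 1$, Hoff \cite{Hoff} defines a stack $\calD^{(m,n)}$ of $(m,n)$-truncated homogeneously polarized chains of displays, a coarser stack $\calD^{(m,\onerdt)}$ over $\Fp$, and morphisms
\[
 \upsilon^{(m,n)}\colon\calA^\wedge\lra\calD^{(m,n)},
 \qquad
 \upsilon^{(m,\onerdt)}\colon\calA_{\Fp}\lra\calD^{(m,\onerdt)},
\]
where $\calA^\wedge$ is the $p$-completion. The geometric fibers of the second morphism are the EKOR strata. The main theorem of \cite{Hoff} says that these morphisms are smooth.

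\begin{question}
Can this be read off from first-order deformations, even though source and target are singular in general?
\end{question}

We describe the existing proofs and the earlier ideas on which ours is built.

\begin{itemize}
\item
The proof in \cite{Hoff} treats the locus of formal $p$-divisible groups first, using their equivalence with nilpotent displays \cite{Zink02,Lau}. It reaches the other points through the closure relations between Newton strata from \cite{HR} and a construction with isogenies over valuation rings.

\item
For odd $p$, Hoff \cite{Hoff2} gives a second proof, which also applies to Shimura varieties of Hodge type under a technical assumption. It rests on Zink's equivalence between $p$-divisible groups and Dieudonn\'e displays \cite{Zink01}. Van den Hove \cite{vdH} uses the same equivalence for PEL moduli problems, and Hoff and Lau \cite{HL} have extended it to all $p$-nilpotent rings. In this approach most of the work lies in the classification theorem.

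\item
When source and target are smooth, one can argue with tangent spaces. Zhang \cite{Zhang} does this for the morphism to the stack of zips at hyperspecial level. Lau and Zink \cite[Section 3.3]{LZ} do it for the display functor on truncated Barsotti--Tate groups in characteristic $p$, using Grothendieck--Messing theory and relative displays. Their argument is the closest to ours.

\item
Xiao and Zhu \cite[Proposition 7.2.4]{XZ} and Shen, Yu and Zhang \cite[Theorem 4.4.3]{SYZ} consider the analogous statement for perfections; see the introduction of \cite{Hoff} for a difficulty with their arguments. The idea of trivializing the underlying torsor and comparing with the local model already appears there.
\end{itemize}

\subsection{Overview}

We answer the question positively and so reprove \cite[Theorems 1.5 and 4.10]{Hoff}. The prime $2$ is included; see Remark~\ref{rmk:conventions} for the meaning of a polarization in that case.

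\begin{theorem}[\textit{cf.} Theorem~\ref{thm:main}]
The morphisms $\upsilon^{(m,n)}$ for $m>n\geq 1$ and $\upsilon^{(m,\onerdt)}$ for $m\geq 2$ are smooth. This holds for the stacks of homogeneously polarized chains and also for the stacks of polarized chains.
\end{theorem}

\begin{proof}[Strategy of proof]
After the underlying chain of modules is trivialized, source and target are both smooth over the local model. So we only need surjectivity on \emph{relative} tangent spaces. That of the target is a sum $\frakg_0\oplus\dots\oplus\frakg_{n-1}$, with one copy of the parahoric Lie algebra for each Witt coordinate. Deforming the Abelian schemes produces $\frakg_0$. For $r\geq 1$, changing the trivialization produces $\frakg_r$ modulo $\frakg_{r-1}$. Induction on $r$ concludes the proof.
\end{proof}

The two computations are Lemmas~\ref{lem:shift} and~\ref{lem:deform}, and both have classical models. The first uses the shift of Witt coordinates that underlies Zink's deformation theory \cite{Zink01,Zink02}. The second is the first-order form of the formula for the universal deformation due to Norman \cite{Norman} and Zink \cite[Section 2.2]{Zink02}; compare also \cite[Section 3.1]{KP}. Our contribution is the observation that, over the local model, these two computations prove the whole theorem. The argument is the same at every point and involves no nilpotence condition.

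Besides standard facts on Dieudonn\'e crystals and the Jacobian criterion, we quote the Grothendieck--Messing theorem and Lau's construction of the display functor, which is needed to define $\upsilon^{(m,n)}$. From \cite{Hoff} we take only definitions. The classical facts about lattice chains and the local model that we use are proved in Proposition~\ref{prop:local-model} and the appendix.

\section{Pairs and displays}

Throughout, $R$ is a ring in which $p$ is nilpotent, $m>n\geq 1$ are integers, $k$ is an algebraic closure of $\Fp$, and $k[\eps]$ is the ring of dual numbers.

\subsection{Witt vectors}

Let $\sigma$ and $V$ be the Frobenius and Verschiebung of $W(R)$, and let $I_R=VW(R)$. Since $m>n$, the maps $\sigma$ and $V^{-1}$ induce maps to $W_n(R)$ from $W_m(R)$ and from the image of $I_R$ in $W_m(R)$, respectively.

For $r\geq 0$ put $E_r=\{V^r[a\eps]\mid a\in k\}\subseteq W(k[\eps])$. Witt vectors with coordinates in $k\eps$ are added coordinatewise, have product zero and are killed by $\sigma$. Moreover $w\cdot V^r[a\eps]=V^r[w_0^{p^r}a\eps]$ for $w=(w_0,w_1,\dots)\in W(k)$. Hence $E_r$ is a $W(k)$-submodule killed by $p$, and
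\begin{equation}\label{eq:witt}
\begin{gathered}
 W_n(k[\eps])=W_n(k)\oplus E_0\oplus\dots\oplus E_{n-1},\\
 E_rE_s=0,\qquad \sigma(E_r)=0,\qquad V^{-1}(E_{r+1})=E_r.
\end{gathered}
\end{equation}

\subsection{Displays over the dual numbers}

\begin{definition}[\textit{cf.} {\cite[Section 2.2]{Hoff}}]
A \emph{pair} $(M,M_1)$ over $R$ is a finite projective $W(R)$-module $M$ with the preimage $M_1$ of a direct summand of $M/I_RM$, called the Hodge filtration. Choose a \emph{normal decomposition} $M=L\oplus T$, meaning that $M_1=L\oplus I_RT$, and put $\widetilde{M_1}=L^\sigma\oplus T^\sigma$. This is made into a functor on pairs by the following rule, written in local bases adapted to the normal decompositions:
\begin{equation}\label{eq:tilde}
 u=\begin{pmatrix}a&b\\c&d\end{pmatrix}
 \longmapsto
 \widetilde u=\begin{pmatrix}\sigma(a)&p\sigma(b)\\V^{-1}(c)&\sigma(d)\end{pmatrix}.
\end{equation}
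A \emph{display} is a pair with an isomorphism $\Psi\colon\widetilde{M_1}\to M$. In an \emph{$(m,n)$-truncated display}, $M$ is a $W_m(R)$-module, the same formulas define a $W_n(R)$-module $\widetilde{M_1}$, and $\Psi$ is an isomorphism $\widetilde{M_1}\to W_n(R)\otimes M$.
\end{definition}

An isomorphism of pairs $u$ transports $\Psi$ to $u\Psi\widetilde u^{-1}$.

Let $D=(M,M_1,\Psi)$ be a display over $k$. For $y\in\bigoplus_r E_r\otimes_{W(k)}\End(M)$ we define a display over $k[\eps]$ by
\[
 D(y)=\bigl((M,M_1)_{k[\eps]},\,(1+y)\Psi\bigr).
\]
Thus $D(0)$ is the constant deformation.

\begin{lemma}\label{lem:shift}
Let $r\geq 1$ and $z\in E_r\otimes\End(M)$. There is an element $z'\in E_{r-1}\otimes\End(M)$ such that $1+z$ is an isomorphism $D(0)\to D(z+z')$.
\end{lemma}

\begin{proof}
As $E_r\subseteq I_{k[\eps]}$, the map $u=1+z$ is an automorphism of the pair $(M,M_1)_{k[\eps]}$. Choose a normal decomposition over $k$, and let $c$ be the lower left block of $z$. By \eqref{eq:witt} and \eqref{eq:tilde} we have $\widetilde u=1+w$, where $w=\begin{psmallmatrix}0&0\\V^{-1}(c)&0\end{psmallmatrix}$ has entries in $E_{r-1}$. Therefore
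\[
 u\Psi\widetilde u^{-1}=(1+z-\Psi w\Psi^{-1})\Psi .
\]
The entries of $\Psi^{\pm1}$ lie in $W(k)$, so those of $z'=-\Psi w\Psi^{-1}$ lie in $E_{r-1}$.
\end{proof}

\subsection{The display of a first-order deformation}

Let $X$ be a $p$-divisible group or an Abelian scheme over $R$. We write $H(X)_B$ for the value of its contravariant Dieudonn\'e crystal on a divided power thickening $B\to R$, and $\Fil(X)\subseteq H(X)_R$ for the Hodge filtration; see \cite{BBM}. An Abelian scheme has the same crystal as its $p$-divisible group. When $B$ has a Frobenius lift $\sigma$, we write $F$ for the $\sigma$-linear Frobenius of $H(X)_B$.

\begin{theorem}[Grothendieck--Messing, {\cite[Chapter V, 1.6 and 1.10]{Messing}}]\label{thm:GM}
Let $R'\to R$ be a surjection with square-zero kernel, equipped with the trivial divided powers. Then $X'\mapsto(X'_R,\Fil(X'))$ is an equivalence from the category of $p$-divisible groups over $R'$ to the category of $p$-divisible groups $X$ over $R$ with a direct summand of $H(X)_{R'}$ lifting $\Fil(X)$. The corresponding statement for Abelian schemes also holds.
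\end{theorem}

\begin{proposition}[{\cite[Proposition 2.1 and Remark 2.3]{Lau}}]\label{prop:lau}
There is a contravariant functor $X\mapsto\DD(X)=(M,M_1,\Psi)$ from $p$-divisible groups over $R$ to displays, compatible with base change and duality, with the following properties. We have $M=H(X)_{W(R)}$, the Hodge filtration is $\Fil(X)$, and for every normal decomposition $(L,T)$ we have
\[
 p\Psi(1\otimes x)=F(x)\quad(x\in L),\qquad \Psi(1\otimes x)=F(x)\quad(x\in T).
\]
\end{proposition}

Now let $X$ be a $p$-divisible group over $k$, let $D=\DD(X)=(M,M_1,\Psi)$, and let $X'$ be a deformation of $X$ to $k[\eps]$. Give $\Sigma=W(k)[[t]]$ and $S=\Sigma/(t^2)$ the Frobenius lifts with $\sigma(t)=t^p$, and identify $S/p=k[\eps]$ by $t\mapsto\eps$. There are compatible $\sigma$-equivariant maps
\[
 \Sigma\lra W(k[[t]]),\quad t\longmapsto[t],
 \qquad\text{and}\qquad
 S\lra W(k[\eps]),\quad t\longmapsto[\eps].
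\]
The ideal $(p,t)\subseteq S$ has divided powers, and they induce the trivial ones on $k\eps$. So $S$ is a divided power thickening of both $k[\eps]$ and $k$, and the crystal property gives
\begin{equation}\label{eq:constant}
 H(X')_S=H(X)_S=S\otimes_{W(k)}M,\qquad F=\sigma\otimes F.
\end{equation}
Modulo $p$ this is the identification used in Theorem~\ref{thm:GM}. By base change it yields an isomorphism
\[
 \gamma\colon H(X')_{W(k[\eps])}\lra W(k[\eps])\otimes_{W(k)}M
\]
lifting the identity of $M$. Being made from transition maps of the crystal, $\gamma$ is compatible with homomorphisms and with duality.

\begin{lemma}\label{lem:deform}
Let $z\in E_0\otimes\End(M)$, and write $z=[\eps]\xi$ with $\xi\in\End(M)$. Suppose that $\Fil(X')=(1-\eps\xi)(k[\eps]\otimes\Fil(X))$. Then $(1+z)\gamma$ is an isomorphism $\DD(X')\to D(z)$.
\end{lemma}

\begin{proof}
Choose a normal decomposition $(L,T)$ of $D$, and put
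\[
 L'=(1-t\xi)(S\otimes L),\qquad T'=(1-t\xi)(S\otimes T).
\]
Then $H(X')_S=L'\oplus T'$ and $L'/pL'=\Fil(X')$, so we obtain a normal decomposition of $\DD(X')$. We claim that the structure map $\Psi'$ of $\DD(X')$ is induced by $p^{-1}F|_{L'}\oplus F|_{T'}$.

To see this, extend $X'$ to a $p$-divisible group $X''$ over $k[[t]]$ by applying Theorem~\ref{thm:GM} repeatedly and passing to the limit. As $\Sigma\to S\times_{k[\eps]}k[[t]]$ is surjective, $L'\oplus T'$ lifts to a decomposition $H(X'')_\Sigma=L''\oplus T''$ with $L''/pL''=\Fil(X'')$. Frobenius kills the Hodge filtration modulo $p$, so $F|_{L''}$ is divisible by $p$. The ring $W(k[[t]])$ has no $p$-torsion, so by Proposition~\ref{prop:lau} the structure map of $\DD(X'')$ is induced by $p^{-1}F|_{L''}\oplus F|_{T''}$. Base change to $k[\eps]$ proves the claim.

The map $u=(1+z)\gamma$ carries the normal decomposition given by $(L',T')$ to the one given by $(L,T)$. Since $\sigma(t)=0$ in $S$, equation \eqref{eq:constant} shows that $F((1-t\xi)x)=F(x)$ for $x\in M$. The claim therefore says that $\gamma\Psi'=\Psi\widetilde u$. Hence $u\Psi'\widetilde u^{-1}=(1+z)\Psi$.
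\end{proof}

\section{Polarized chains of displays}

This section sets up the target of $\upsilon^{(m,n)}$, following \cite[Section 3]{Hoff}.

\subsection{Polarized chains}

\begin{definition}\label{def:chain}
A \emph{homogeneously polarized chain} $M$ over a $p$-nilpotent ring $B$ consists of the following data.
\begin{itemize}
\item
Projective $B$-modules $M_i$ of rank $2g$ for $i\in J$, with transitive maps $\rho_{i,j}\colon M_i\to M_j$ for $i\leq j$. For $j\leq i+2g$ the map $\rho_{i,j}$ has rank $2g-(j-i)$ over every residue field of $B$.
\item
Isomorphisms $\theta_i\colon M_i\to M_{i+2g}$ that commute with $\rho$ and satisfy $\rho_{i,i+2g}=p\theta_i$.
\item
An invertible $B$-module $I$ and perfect pairings $M_i\times M_{-i}\to I$ with $\langle x,y\rangle=-\langle y,x\rangle$, for which $\rho$ and $\theta$ are self-adjoint. They are alternating in the sense that
\begin{equation}\label{eq:alt}
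 \langle x,\theta^a\rho_{i,j}(x)\rangle=0\qquad\text{for $x\in M_i$, $i\leq j$ and $j+2ga=-i$.}
\end{equation}
\end{itemize}
For a \emph{polarized chain} we require that $I=B$, and isomorphisms must be the identity on $I$.
\end{definition}

We treat both notions at once: fix one of them and call its objects \emph{chains}. Let $\Lambda=(\Lambda_i)_{i\in J}$ be a self-dual lattice chain of type $J$ in a symplectic $\Qp$-vector space of dimension $2g$, with $\rho$ the inclusions and $\theta=p^{-1}$. Let $\calG=\Aut(\Lambda)$. This is an affine $\Zp$-group scheme of finite type with generic fiber $\mathrm{GSp}_{2g}$ or $\mathrm{Sp}_{2g}$. A \emph{trivialization} of a chain over $B$ is an isomorphism to $\Lambda_B$.

When $pB=0$, let $\gr M$ be the collection of modules $\coker(\rho_{i,j})\cong\ker(\rho_{i,j})$ for consecutive $i<j$ in $J$, with the induced maps $\theta$ and pairings. Put $\calG^{\rdt}=\Aut(\gr\Lambda_{\Fp})$.

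\begin{proposition}[\textit{cf.} {\cite[Theorem 3.16]{RZ}}]\label{prop:RZ}
The group scheme $\calG$ is smooth, and every chain has a trivialization Zariski locally. In particular, trivializations lift along surjections with nilpotent kernel. The homomorphism $\calG_{\Fp}\to\calG^{\rdt}$ is smooth.
\end{proposition}

This is well known. The appendix gives a proof that is valid for all $p$.

\begin{remark}\label{rmk:conventions}
By local triviality, our rank condition is equivalent to those in \cite{RZ} and \cite{Hoff}. Condition \eqref{eq:alt} is automatic for odd $p$. For $p=2$ it is not spelled out in \cite{Hoff}, but it is forced by the identification made there between chains and $\calG$-torsors. So for every $p$ our stacks are the quotient stacks of \cite[Section 3.3]{Hoff}.
\end{remark}

\subsection{Truncated displays and their presentation}\label{subsec:stack}

A \emph{Hodge filtration} on a chain $M$ over $R$ is a family of direct summands $C_i\subseteq M_i$ of rank $g$ that is preserved by $\rho$ and $\theta$ and satisfies $C_{-i}=C_i^\perp$. The Hodge filtrations on $\Lambda_R$ are the $R$-points of the $p$-completed \emph{local model} $\Mloc$. It is closed in a finite product of Grassmannians, and $\calG$ acts on it.

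Let $M$ be a chain over $W_m(R)$ with a Hodge filtration on $R\otimes M$. Each $M_i$ is then a truncated pair. Applying \eqref{eq:tilde} to $\rho$, $\theta$ and the polarization gives a chain $\widetilde{M_1}$ over $W_n(R)$ with invertible module $I^\sigma$. Indeed, on Gram matrices the rule reads
\[
 \begin{pmatrix}b_{LL}&b_{LT}\\b_{TL}&b_{TT}\end{pmatrix}\longmapsto
 \begin{pmatrix}V^{-1}(b_{LL})&\sigma(b_{LT})\\\sigma(b_{TL})&p\sigma(b_{TT})\end{pmatrix},
\]
which preserves alternating forms. For the rank condition we may assume that $R$ is a perfect field and $M=\Lambda_{W_m(R)}$. Then $\widetilde{M_1}$ is the reduction of $(P_i^\sigma)_i$, where $P_i\subseteq W(R)\otimes\Lambda_i$ is the preimage of $C_i$. Each $P_i$ has colength $g$, so $P_j/P_i$ has length $j-i$, as required.

\begin{definition}
An object of $\calD^{(m,n)}(R)$ is a chain $M$ over $W_m(R)$ with a Hodge filtration on $R\otimes M$ and an isomorphism of chains $\Psi\colon\widetilde{M_1}\to W_n(R)\otimes M$. For $pR=0$, an object of $\calD^{(m,\onerdt)}(R)$ is defined in the same way with $n=1$, except that $\Psi$ is only an isomorphism $\gr\widetilde{M_1}\to\gr(R\otimes M)$.
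\end{definition}

Let $L^{(n)}\calG$ be the smooth affine group scheme $R\mapsto\calG(W_n(R))$. Let $\Mn{n}$ classify the objects of $\calD^{(m,n)}$ together with a trivialization of $M$. The kernel of $W_m(R)\to R$ is nilpotent, so by Proposition~\ref{prop:RZ} chains over $W_m(R)$ and $W_n(R)$ are trivial locally on $R$. Hence in the diagram
\[
 \calD^{(m,n)}\longleftarrow\Mn{n}\lra\Mloc
\]
the left map is an $L^{(m)}\calG$-torsor, and the right map is an $L^{(n)}\calG$-torsor for the action $\Psi\mapsto h\Psi$. In particular $\calD^{(m,n)}$ is algebraic and of finite type modulo every power of $p$. Likewise, $\Mn{\onerdt}$ is an $L^{(m)}\calG$-torsor over $\calD^{(m,\onerdt)}$ and a $\calG^{\rdt}$-torsor over $\Mloc_{\Fp}$.

\section{Application to the Siegel modular variety}

\subsection{The morphism to the local model}

A point $A\in\calA(R)$ consists of the following data.
\begin{itemize}
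\item
Abelian schemes $A_i$ of dimension $g$ for $i\in J$, with transitive isogenies $\rho_{i,j}\colon A_j\to A_i$ of degree $p^{j-i}$ such that $\rho_{i,i+2g}=p\theta_i$ for isomorphisms $\theta_i$.
\item
A symmetric isomorphism of diagrams $(\lambda_i\colon A_i\to A_{-i}^\vee)_i$ such that $\rho_{-i,i}^\vee\lambda_i$ is a polarization for $i\geq0$.
\item
A full level $N$ structure that respects the Weil pairing up to a unit.
\end{itemize}
This functor is a quasi-projective $\Zp$-scheme; see \cite[Chapter 6]{RZ}.

For a $p$-nilpotent divided power thickening $B\to R$, the modules $H(A_i)_B$ form a polarized chain $H(A)_B$. The rank condition holds because $\ker(\rho_{i,j})$ has order $p^{j-i}$ and is killed by $p$. For \eqref{eq:alt} when $p=2$, see Section~\ref{subsec:two}. The $\Fil(A_i)$ form a Hodge filtration $\Fil(A)$ on $H(A)_R$. The morphism $\upsilon^{(m,n)}$ sends $A$ to $H(A)_{W_m(R)}$, with this filtration and the truncated structure maps of the displays $\DD(A_i[p^\infty])$. On $I=W_m(R)$, the structure map is the canonical one. Passing to $\gr$ gives $\upsilon^{(m,\onerdt)}$.

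Let $\calA^\square\to\calA^\wedge$ be the $L^{(m)}\calG$-torsor of trivializations $\alpha$ of $H(A)_{W_m(R)}$. The next statement is a form of the local model diagram of \cite{deJong,DP,RZ}, with the usual proof.

\begin{proposition}\label{prop:local-model}
The morphism $q\colon\calA^\square\to\Mloc$, $(A,\alpha)\mapsto\alpha(\Fil(A))$, is smooth.
\end{proposition}

\begin{proof}
Let $R'\to R$ be a surjection with square-zero kernel, and let $(A,\alpha)\in\calA^\square(R)$. We first note:
\begin{equation}\label{eq:lift}
 \text{a Hodge filtration on $H(A)_{R'}$ lifting $\Fil(A)$ comes from a lift $A'\in\calA(R')$.}
\end{equation}
Indeed, Theorem~\ref{thm:GM} lifts the $A_i$, the maps $\rho$, $\theta$, $\lambda$ and the identities between them. The conditions on degrees and polarizations can be checked on fibers, and the level structure lifts uniquely.

Now let $C\in\Mloc(R')$ lift $q(A,\alpha)$. By Proposition~\ref{prop:RZ}, $R\otimes\alpha$ lifts to a trivialization $\beta$ of $H(A)_{R'}$. Let $A'$ be the lift given by $\beta^{-1}(C)$. Together, $\alpha$ and $\beta$ trivialize $H(A')_{W_m(R')}$ over the quotient $W_m(R)\times_RR'$ of $W_m(R')$. By Proposition~\ref{prop:RZ} again, this lifts to a trivialization $\alpha'$ over $W_m(R')$. Then $(A',\alpha')$ lifts $(A,\alpha)$ and maps to $C$.
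\end{proof}

\subsection{Smoothness of the morphism $\upsilon^{(m,n)}$}

\begin{theorem}\label{thm:main}
In both the polarized and the homogeneously polarized case, the morphisms $\upsilon^{(m,n)}\colon\calA^\wedge\to\calD^{(m,n)}$ for $m>n\geq1$ and $\upsilon^{(m,\onerdt)}\colon\calA_{\Fp}\to\calD^{(m,\onerdt)}$ for $m\geq2$ are smooth.
\end{theorem}

\begin{proof}
The base change of $\upsilon^{(m,n)}$ along the smooth cover $\Mn{n}\to\calD^{(m,n)}$ is the morphism
\[
 f\colon\calA^\square\lra\Mn{n}
\]
that transports the truncated displays of $A$ along $\alpha$. Modulo any power of $p$, it is a morphism between schemes of finite type that are smooth over $\Mloc$, by Proposition~\ref{prop:local-model} and Section~\ref{subsec:stack}. By the Jacobian criterion \cite[17.11.1]{EGA}, it is enough to show that $f$ is surjective on tangent spaces relative to $\Mloc$ at every point $x=(A,\alpha)\in\calA^\square(k)$.

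Use $\alpha$ to identify $H(A)_{W_m(k)}$ with $\Lambda_{W_m(k)}$, and write $D=f(x)$, with structure map $\Psi$. The fiber of $\Mn{n}$ over $q(x)$ is a torsor under $L^{(n)}\calG$. By \eqref{eq:witt}, its tangent space at $D$ is
\[
 \ker\bigl(\calG(W_n(k[\eps]))\to\calG(W_n(k))\bigr)=\frakg_0\oplus\dots\oplus\frakg_{n-1},
 \qquad \frakg_r=E_r\otimes_{\Zp}\Lie\calG .
\]
An element $y$ corresponds to the deformation $D(y)$ with constant Hodge filtration and structure map $(1+y)\Psi$. Let $P$ be the image of the relative tangent space at $x$. It is a subgroup, and it contains $y$ as soon as $D(y)$ is the image of some lift of $x$ to $k[\eps]$. We show by induction on $r$ that every $z\in\frakg_r$ lies in $P$. For this we view $1+z$ as an element of $\calG(W_m(k[\eps]))$.

\begin{itemize}
\item
Let $r=0$. Applying the image of $1-z$ in $\calG(k[\eps])$ to $k[\eps]\otimes\Fil(A)$ gives a Hodge filtration. By \eqref{eq:lift} it comes from a deformation $A'\in\calA(k[\eps])$. The maps $\gamma$ for the $A'_i[p^\infty]$ form a trivialization of $H(A')_{W_m(k[\eps])}$. Lemma~\ref{lem:deform}, applied for each $i$, gives
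\[
 f\bigl(A',(1+z)\gamma\bigr)=D(z).
\]
Hence $z\in P$.

\item
Let $1\leq r<n$. Lemma~\ref{lem:shift}, applied for each $i$, gives
\[
 f\bigl(A_{k[\eps]},1+z\bigr)=D(z+z'),
\]
where the components of $z'$ have entries in $E_{r-1}$. Thus $z+z'$ is a tangent vector that lies in $P$, and $z'$ is its component in $\frakg_{r-1}$. By induction $z'\in P$, so $z\in P$.
\end{itemize}

In the homogeneous case the two displayed formulas must also be checked on $I$. There, transport along $1+z$ multiplies the structure map by $(1+z_I)\sigma(1+z_I)^{-1}=1+z_I$, where $z_I\in E_r$ is the component of $z$ on $I$. So they hold with $z'_I=0$. This proves that $\upsilon^{(m,n)}$ is smooth.

Finally, $\upsilon^{(m,\onerdt)}$ is the special fiber of $\upsilon^{(m,1)}$ followed by $\calD^{(m,1)}_{\Fp}\to\calD^{(m,\onerdt)}$. On the smooth covers the latter map becomes $\Mn{1}_{\Fp}\to\Mn{\onerdt}$. Locally on $\Mloc_{\Fp}$ this is a base change of $\calG_{\Fp}\to\calG^{\rdt}$, which is smooth.
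\end{proof}

\appendix
\section{Standard facts on polarized chains}

The facts proved here are already needed to define $\upsilon^{(m,n)}$ as a morphism to a formal algebraic stack. We include them because \cite{RZ} treats polarized chains for odd $p$.

\subsection{Proof of Proposition~\ref{prop:RZ}}

Let $M$ be a chain over a $p$-nilpotent local ring $B$ with residue field $\kappa$, and choose a basis of $I$. Let $s$ be the cardinality of $J/2g\ZZ$. Renumber $J$ increasingly by $\ZZ$ or by $\frac12+\ZZ$, compatibly with $i\mapsto-i$. Then $M=\bigoplus_iM_i$ is a graded module over
\[
 O=B[\pi,\theta^{\pm1}]/(\pi^s-p\theta),\qquad\deg\pi=1,\quad\deg\theta=s,
\]
where $\pi$ acts by the maps $\rho$ between consecutive terms. Each $O_d$ is free of rank one, generated by a monomial $\pi^a\theta^b$ with $0\leq a<s$. A homogeneous element of $O$ is a unit if its image in $\kappa\otimes O/\pi=\kappa[\theta^{\pm1}]$ is non-zero.

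Lift bases of the spaces $\kappa\otimes M_i/\pi M_{i-1}$ for $i$ in one period. This gives $2g$ homogeneous elements. They generate $M$ by Nakayama's lemma and the nilpotence of $\pi$. Comparing ranks in each degree shows that they form an $O$-basis.

The multiplication $O_d\times O_{s-1-d}\to O_{s-1}=B\pi^{s-1}$ is a perfect pairing. So for $x\in M_i$ and $y\in M_j$ there is a unique $h(x,y)\in O_{i+j+s-1}$ with
\[
 c\,h(x,y)=\langle cx,y\rangle\,\pi^{s-1}\qquad\text{for all }c\in O_{-i-j}.
\]
The form $h$ is $O$-bilinear because $\rho$ and $\theta$ are self-adjoint. It is perfect because the given pairings are, and it is alternating by antisymmetry and \eqref{eq:alt}.

Now apply the symplectic Gram--Schmidt process. For a basis vector $x$, perfectness provides another basis vector $y$ such that $h(x,y)$ is a unit. Rescale $y$ so that $h(x,y)=1$, replace each other basis vector $v$ by $v-h(v,y)x+h(v,x)y$, and continue with these vectors. The result is a homogeneous symplectic basis, with $\deg x+\deg y=1-s$ for each couple $(x,y)$. We may replace a couple by $(y,-x)$ or by $(\theta^bx,\theta^{-b}y)$, and $J$ determines the number of basis vectors in each degree modulo $s$. So any two chains over $B$ have symplectic bases with the same degrees, and $M\cong\Lambda_B$. A chain is determined by finitely many data, so Zariski local triviality over arbitrary $p$-nilpotent rings follows.

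The process leaves a symplectic basis unchanged. Hence a homogeneous symplectic basis over a quotient of $B$ lifts to $B$: lift the vectors arbitrarily, along with the basis of $I$ in the homogeneous case, and apply the process. Thus $\calG$ satisfies the infinitesimal lifting criterion along its special fiber. Its generic fiber is smooth as well.

For $B=\Fp$ we have $\gr M=M/\pi M$ with the form $h\bmod\pi$, and a symplectic basis identifies $M$ with $O\otimes_{\Fp[\theta^{\pm1}]}\gr M$. Extension of scalars is then a section of $\calG_{\Fp}\to\calG^{\rdt}$. As a scheme, $\calG_{\Fp}$ is therefore the product of $\calG^{\rdt}$ and the kernel. It follows that the kernel is smooth, and so is the homomorphism. \qed

\subsection{The crystalline pairings are alternating}\label{subsec:two}

Let $A\in\calA(R)$. The form $\langle x,\theta^a\rho_{i,j}(y)\rangle$ on $H(A_i)_B$ is induced by a symmetric homomorphism $A_i^\vee\to A_i$. \'Etale locally, such a homomorphism comes from a line bundle $\mathcal L$ on $A_i^\vee$; see \cite[1.2]{DP}. Crystalline duality is given by the Chern class of the Poincar\'e bundle \cite[Section 5.1]{BBM}. Up to sign, the form is therefore
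\[
 c_1(\mathcal L)\in H^2_{\mathrm{crys}}(A_i^\vee/B)=\textstyle\bigwedge^2H(A_i^\vee)_B=\bigwedge^2H(A_i)_B^\vee ,
\]
where the first equality is \cite[2.5.5]{BBM}. Hence it is alternating, which is \eqref{eq:alt}.

\begin{thebibliography}{BBM82}

\bibitem[BBM82]{BBM}
P.~Berthelot, L.~Breen and W.~Messing, \emph{Th\'eorie de Dieudonn\'e cristalline II}, Lecture Notes in Math., vol.~930, Springer, 1982.

\bibitem[DP94]{DP}
P.~Deligne and G.~Pappas, \emph{Singularit\'es des espaces de modules de Hilbert, en les caract\'eristiques divisant le discriminant}, Compos.\ Math.\ \textbf{90} (1994), 59--79.

\bibitem[EGA]{EGA}
A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, quatri\`eme partie}, Publ.\ Math.\ Inst.\ Hautes \'Etudes Sci.\ \textbf{32} (1967).

\bibitem[HR17]{HR}
X.~He and M.~Rapoport, \emph{Stratifications in the reduction of Shimura varieties}, Manuscripta Math.\ \textbf{152} (2017), 317--343.

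\bibitem[Hof23]{Hoff2}
M.~Hoff, \emph{On parahoric $(\mathcal G,\mu)$-displays}, preprint arXiv:2311.00127 (2023).

\bibitem[Hof25]{Hoff}
M.~Hoff, \emph{The EKOR stratification on the Siegel modular variety with parahoric level structure}, \'Epijournal G\'eom.\ Alg\'ebrique \textbf{9} (2025), Article 5; arXiv:2206.07470.

\bibitem[HL26]{HL}
M.~Hoff and E.~Lau, \emph{Sheared displays and $p$-divisible groups}, preprint arXiv:2601.12565 (2026).

\bibitem[vdH26]{vdH}
T.~van den Hove, \emph{Cycles on splitting models of Shimura varieties}, preprint arXiv:2603.08870 (2026).

\bibitem[dJo93]{deJong}
A.\,J.~de Jong, \emph{The moduli spaces of principally polarized abelian varieties with $\Gamma_0(p)$-level structure}, J.~Algebraic Geom.\ \textbf{2} (1993), 667--688.

\bibitem[KP18]{KP}
M.~Kisin and G.~Pappas, \emph{Integral models of Shimura varieties with parahoric level structure}, Publ.\ Math.\ Inst.\ Hautes \'Etudes Sci.\ \textbf{128} (2018), 121--218.

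\bibitem[Lau13]{Lau}
E.~Lau, \emph{Smoothness of the truncated display functor}, J.~Amer.\ Math.\ Soc.\ \textbf{26} (2013), 129--165; arXiv:1006.2723.

\bibitem[LZ18]{LZ}
E.~Lau and T.~Zink, \emph{Truncated Barsotti--Tate groups and displays}, J.~Inst.\ Math.\ Jussieu \textbf{17} (2018), 541--581; arXiv:1412.3032.

\bibitem[Mes72]{Messing}
W.~Messing, \emph{The crystals associated to Barsotti--Tate groups: with applications to abelian schemes}, Lecture Notes in Math., vol.~264, Springer, 1972.

\bibitem[Nor75]{Norman}
P.~Norman, \emph{An algorithm for computing local moduli of abelian varieties}, Ann.\ of Math.\ (2) \textbf{101} (1975), 499--509.

\bibitem[RZ96]{RZ}
M.~Rapoport and T.~Zink, \emph{Period spaces for $p$-divisible groups}, Ann.\ of Math.\ Stud., vol.~141, Princeton Univ.\ Press, 1996.

\bibitem[SYZ21]{SYZ}
X.~Shen, C.-F.~Yu and C.~Zhang, \emph{EKOR strata for Shimura varieties with parahoric level structure}, Duke Math.~J.\ \textbf{170} (2021), 3111--3236.

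\bibitem[XZ17]{XZ}
L.~Xiao and X.~Zhu, \emph{Cycles on Shimura varieties via geometric Satake}, preprint arXiv:1707.05700 (2017).

\bibitem[Zha18]{Zhang}
C.~Zhang, \emph{Ekedahl--Oort strata for good reductions of Shimura varieties of Hodge type}, Canad.~J.\ Math.\ \textbf{70} (2018), 451--480.

\bibitem[Zin01]{Zink01}
T.~Zink, \emph{A Dieudonn\'e theory for $p$-divisible groups}, in: \emph{Class field theory -- its centenary and prospect}, Adv.\ Stud.\ Pure Math., vol.~30, Math.\ Soc.\ Japan, 2001, 139--160.

\bibitem[Zin02]{Zink02}
T.~Zink, \emph{The display of a formal $p$-divisible group}, Ast\'erisque \textbf{278} (2002), 127--248.

\end{thebibliography}

\end{document}
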